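\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Quasi-topological Electromagnetism and Beyond: Many Horizons,\\
Many Stable Photon Spheres, Causality and Mass Bounds}

\vspace{30pt}

\underline{ABSTRACT}
\end{center}

Liu, Mai, Li and L\"u found that adding $|F\wedge F|^2$ to Einstein-Maxwell theory gives dyonic black holes with four horizons or with one stable photon sphere, at the cost of the strong energy condition. We replace this term by a convex polynomial of degree $d$ in $*(F\wedge F)$, which preserves the dominant energy condition. We prove that the largest numbers of horizons and of stable photon spheres both grow linearly in $d$, the latter even under the strong energy condition. We then show that in any nonlinear electrodynamics a stable circular null geodesic outside a static spherical black hole requires a ghost or a gradient instability. We give two causal ways around this obstruction. With a dynamical scalar, we obtain metrics in closed form that obey all the standard energy conditions and have exactly $N$ stable photon spheres, for every $N$. For a dilatonic coupling the extremal ones saturate a Bogomolny bound. Without a scalar, we give one explicit duality-invariant theory, causal at all field strengths, whose black holes trap both polarizations of light on arbitrarily many spheres and saturate a Penrose inequality.

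\thispagestyle{empty}
\pagebreak
\tableofcontents
\newpage

\section{Introduction}

Light can orbit a black hole. In a static and spherically symmetric spacetime the circular null geodesics fill out photon spheres, which control the shadow and the high-frequency ringdown. The Schwarzschild and Reissner-Nordstr\"om (RN) black holes have one such sphere outside the horizon, and it is unstable. Cveti\v c, Gibbons and Pope conjectured that a stable one requires a violation of the dominant or the strong energy condition \cite{CGP}.

Liu, Mai, Li and L\"u found a stable photon sphere that is compatible with the dominant energy condition \cite{LMLL}. They added to the Maxwell Lagrangian the squared norm of $F\wedge F$, which they called quasi-topological. The dyonic black holes of this theory can have four horizons, or three photon spheres of which one is stable. Those solutions violate the strong energy condition.

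More is known by now. Guo, Lu, Wang, Wu and Yang disproved the conjecture with numerical Einstein-Maxwell-scalar black holes that have one stable photon sphere \cite{Guo}. Their examples with $g_{tt}g_{rr}=-1$, the form that nonlinear electrodynamics imposes, all violate an energy condition. Andr\'easson obtained any number of photon spheres by surrounding a Schwarzschild black hole with shells of massless Vlasov matter \cite{And}. (See \cite{Riojas} for thin shells.) In nonlinear electrodynamics light follows two optical metrics. Stable orbits of these were studied in \cite{Croney}, and Guzm\'an constructed them for one polarization in models that are causal near the background \cite{Guzman}. Many horizons can be engineered in theories built from $F^2$ \cite{Gao1,Gao2}, whereas the strong energy condition allows at most two in nonlinear electrodynamics \cite{Hale,RTbh}.

In this paper we ask how many stable photon spheres a field theory can support, and whether the theory and the black hole can be well behaved. We first take the quasi-topological term to be a convex polynomial of degree $d$, so that the dominant energy condition holds for all fields. The largest numbers of horizons and of stable photon spheres then lie between $cd$ and $4d-2$ for large $d$, with $c>0$ a constant. The statement about photon spheres remains true when the strong energy condition is imposed at every radius.

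The energy conditions turn out to be too weak a test. We show that in any nonlinear electrodynamics a second photon sphere forces a ghost or a gradient instability outside the event horizon. This applies to the polynomial models and to the original example of \cite{LMLL}.

We give two constructions that avoid the obstruction. In the first, $F\wedge F$ or $F^2$ is coupled to a dynamical scalar, and light follows null geodesics. We obtain rational metrics, extremal and non-extremal, with exactly $N$ stable photon spheres in arbitrarily deep wells. In the second there is no scalar, and both polarizations are trapped by refraction. In each setting a single theory suffices for all $N$, and contains black holes with at least $N$ stable spheres that minimize the mass among maximal initial data with no symmetry. We know of no earlier black holes with stable photon spheres for which such a minimum property has been proved.

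In section \ref{sec:theory} we set up the theories and the propagation of light. Section \ref{sec:many} counts horizons and photon spheres in the polynomial models, and section \ref{sec:nogo} derives the obstruction. The two causal constructions and their mass bounds occupy sections \ref{sec:scalar} and \ref{sec:dual}. Section \ref{sec:concl} collects the conclusions and open questions. An approximation argument is given in the appendix.

\section{Quasi-topological electromagnetism at higher orders}
\label{sec:theory}

\subsection{General construction and energy conditions}

We work in four dimensions, with the action $\frac1{16\pi}\int d^4x\,{\cal L}$ and
\be
{\cal L}=\sqrt{-g}\,\big(R+4L(S,P)\big)\,,\qquad S=-\tfrac14F^2=\tfrac12(\vec E^2-\vec B^2)\,,\qquad P=\vec E\cdot\vec B\,.
\label{lag}
\ee
Up to a sign, $2P={*(F\wedge F)}$. The Einstein equation is $G_{\mu\nu}=T_{\mu\nu}$, where
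\be
T_{\mu\nu}=L_S\big(2F_{\mu\rho}F_\nu{}^\rho-\tfrac12F^2g_{\mu\nu}\big)-2(SL_S+PL_P-L)\,g_{\mu\nu}\,.
\label{stress}
\ee
The quasi-topological theories that we consider are
\be
L=S+W(P)\,,\qquad W(-P)=W(P)\,,\qquad W(0)=0\,,\qquad W''>0\,.
\label{qt}
\ee
We call such a $W$ admissible. The theory of \cite{LMLL} is $W=2\alpha_2P^2$, and the possibility of a general function was mentioned there.

The term $W$ drops out of the equations whenever $F\wedge F=0$, so the electric and magnetic RN black holes are unchanged. By (\ref{stress}), it adds to the Maxwell stress tensor a vacuum energy $2(PW'-W)$, which is nonnegative by convexity. Thus every field configuration obeys the dominant energy condition.

\subsection{Dyonic solutions}

For any $L$, let $\vec D=\partial L/\partial\vec E$ and $\vec H=-\partial L/\partial\vec B$. The static spherical solutions have radial fields, with
\be
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_2^2\,,\qquad D=\frac q{r^2}\,,\qquad B=\frac p{r^2}\,.
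\label{metric}
\ee
For parallel fields we define $\cH(D,B)=ED-L$, assuming throughout that $\partial D/\partial E\neq0$. Its gradient is $(E,H)$, and we write $\cH''$ for its $2\times2$ Hessian. The density and pressures satisfy $\rho=-p_r=2\cH$ and $\rho+p_\perp=2L_S(E^2+B^2)$. The Einstein equations are
\be
(rf)'=1-r^2\rho\,,\qquad (r^2f')'=2r^2p_\perp\,,
\label{einstein}
\ee
so that
\be
f=1-\frac{2M}r+\frac1r\int_r^\infty s^2\rho(s)\,ds\,.
\label{fsol}
\ee
When $L_S>0$, the strong energy condition is equivalent to $p_\perp\ge0$.

It is useful to introduce
\be
u=\frac1{r^2}\,,\qquad j=r^2(\rho+p_\perp)\,,\qquad \Pi=rf-\tfrac12r^2f'\,.
\ee
The equations (\ref{einstein}) give
\be
\frac{d\rho}{du}=j\,,\qquad \frac{dp_\perp}{du}=u\frac{dj}{du}\,,\qquad \Pi'=1-j\,,\qquad \Big(\frac f{r^2}\Big)'=-\frac{2\Pi}{r^4}\,.
\label{ids}
\ee
By a photon sphere we mean a critical point of $U=-g_{tt}/r^2$ outside the event horizon. It is stable if it is a strict local minimum.

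\subsection{Propagation of light}

Short electromagnetic waves need not follow null geodesics \cite{Boillat}. We use their dispersion relation in the matrix form given in \cite{Guzman}, and include a short derivation. Metric perturbations do not affect it, because the Einstein equation contains no derivative of $F$ and the Maxwell equation contains no second derivative of the metric.

In a local static frame, define the doublets $X_i=(D_i,B_i)^T$ and $Y_i=(E_i,H_i)^T$. The constitutive relations and the Maxwell equations are $Y_i=\cM X_i$, $\dot X=\Omega\,\nabla\times Y$ and $\nabla\cdot X=0$, where
\be
\cM=\frac1{L_S}\begin{pmatrix}1&-L_P\\-L_P&L_S^2+L_P^2\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \Omega\cM\Omega=-\cM^{-1}\,.
\ee
Let the background point along the first axis. Transverse perturbations leave $S$ and $P$ unchanged to first order, so $\delta Y_\perp=\cM\,\delta X_\perp$ and $\delta Y_1=\cH''\delta X_1$. It follows that
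\be
\delta\ddot X_1=-\cM^{-1}(\nabla\times\nabla\times\delta Y)_1=\partial_1^2\,\delta X_1+\cM^{-1}\cH''\,\nabla_\perp^2\delta X_1\,.
\ee
The two polarizations therefore obey
\be
\omega^2=k_r^2+v_{1,2}^2\,k_\perp^2\,,\qquad v_{1,2}^2=\hbox{eigenvalues of }\cM^{-1}\cH''\,.
\label{disp}
\ee
A negative $L_S$ is a ghost. A negative $v_a^2$ is a gradient instability, with a growth rate proportional to the multipole number. The rays move in the potentials $U_a=v_a^2f/r^2$, whose critical points we call optical photon spheres.

For the theories (\ref{qt}) one has $\cH''=\cM-W''\xi\xi^T/(1+W''B^2)$, with $\xi=(B,E-W'B)^T$ and $\xi^T\cM^{-1}\xi=E^2+B^2$. Hence
\be
v_1^2=1\,,\qquad v_2^2=\frac{1-W''E^2}{1+W''B^2}\,.
\label{qtv}
\ee
For quadratic $W$ this agrees with the optical metrics of \cite{Croney}.

\section{Dyonic black holes with many horizons and photon spheres}
\label{sec:many}

We now study the theories (\ref{qt}) with $q,p>0$. In terms of $Z=E/B$, the solution is determined by
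\be
Z=\frac qp-W'(P)\,,\qquad P=ZB^2\,.
\label{Zeq}
\ee
For each $r$ there is a unique root, with $0<Z<q/p$. Differentiating, and using (\ref{stress}), we have
\begin{gather}
P'(r)=-\frac{4P}{r(1+B^2W'')}<0\,,\qquad j=2pB(1+Z^2)\,,\nonumber\\
\rho=B^2(1+Z^2)+2(PW'-W)\,,\qquad p_\perp=B^2(1+Z^2)-2(PW'-W)\,.
\label{qtsol}
\end{gather}

\subsection{Upper bounds}

Let $W$ be a polynomial of degree at most $d$, and use $P$ as the radial coordinate. Since $B^2=P/Z$, the conditions $(rf)'=0$ and $\Pi'=0$ become respectively
\be
p^2P\big[1+Z^2+2Z(W'-W/P)\big]^2=Z\,,\qquad 4p^2P(1+Z^2)^2=Z\,.
\ee
Both are polynomial equations in $P$ of degree at most $4d-3$, and neither holds at $P=0$. By Rolle's theorem there are at most $4d-2$ horizons and at most $4d-2$ photon spheres.

To show that linear growth is attained, we first build a theory in which $f$ vanishes on a whole interval, and then deform it.

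\subsection{A degenerate solution}

Set $q=8p$ and $\nu=-d\log Z/d\log B$. Equations (\ref{Zeq}) and (\ref{qtsol}) imply
\be
B^2W''=\frac{\nu}{2-\nu}\,,\qquad \frac{d\log j}{d\log B}=1-\frac\nu{\nu_c}\,,\qquad \nu_c\equiv\frac{1+Z^2}{2Z^2}\,.
\label{nu}
\ee
The quadratic theory $W=\frac12aP^2$ has
\be
\nu=\nu_2\equiv2-\tfrac14Z\,,\qquad aB^2=\frac{8-Z}Z\,,\qquad p_\perp=B^2(2Z^2-8Z+1)\,.
\label{quad}
\ee
Take $s\in[\frac72,4]$ and $0<\delta<\frac12$, and choose a smooth function $\nu(Z)$ on $[0,8]$ as follows.
\begin{itemize}
\item For $Z\ge s$ it equals $\nu_2$, and for $1\le Z\le s-\delta$ it equals $\nu_c$.
\item On $[s-\delta,s]$ it is a convex combination of the two, with a fixed smooth step function of $(s-Z)/\delta$ as the weight. There $\nu\ge\nu_c$, since $\nu_2\ge1>\nu_c$ on $[3,4]$.
\item For $0<Z<1$ it satisfies $0<\nu<2$ and $\nu\le\nu_c$, and it equals $\nu_2$ near $Z=0$.
\end{itemize}
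Integrate for $B(Z)$, with $B^2=(8-Z)/Z$ near $Z=8$. Then $P=ZB^2$ has $dP/dZ=B^2(1-2/\nu)<0$, and it is proportional to $8-Z$ near both ends. Thus $W_0'(P)=8-Z$ defines a smooth function on an interval $[0,P_*]$, proportional to $P$ near both ends. We continue it linearly beyond $P_*$ and as an odd function to $P<0$. The result is a smooth admissible $W_0$, with $W_0''$ between two positive constants.

By (\ref{ids}) and (\ref{nu}), both $j$ and $p_\perp$ are constant for $1\le Z\le s-\delta$. The constant value of $p_\perp$ is continuous in $s$, and as $\delta\to0$ it tends to the value of (\ref{quad}) at $Z=s$. That value is negative at $s=\frac72$ and positive at $s=4$. We fix a small $\delta$ and choose $s$ so that the constant is zero. This choice does not involve $p$, which we now fix by requiring $j=1$. Then $r^2\rho=1$ and $r^2=2p^2(1+Z^2)$ for $1\le Z\le3$. For a suitable $M$ the metric function therefore satisfies
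\be
f_0(r)=0\qquad\hbox{for}\qquad r_0\le r\le\sqrt5\,r_0\,,\qquad r_0=2p\,.
\label{plateau}
\ee

This solution has $p_\perp\ge0$ everywhere. Indeed, as $B$ grows, $p_\perp$ is nonincreasing on $[s-\delta,s]$, where it ends at zero, and is nondecreasing for $Z<1$. For $Z\ge s$ the last factor in (\ref{quad}) is at least its value at $s$, which is nonnegative. Furthermore $p_\perp/B^2$ tends to $65$ as $r\to\infty$ and to $1$ as $r\to0$. We can thus fix a compact interval $I\subset(0,\infty)$, containing the interval (\ref{plateau}), outside which $p_\perp\ge\frac12B^2$.

\subsection{Deformations}

Keep the charges fixed, and consider an admissible $W=W_0+w$ for which $\eta=\max_{|P|\le2P_*}|w''|$ is small. We write $Z,P$ for the old solution and $Z+\delta Z$, $P+\delta P$ for the new one. Since $W'(2P_*)>8$, we have $P+\delta P<2P_*$. Subtracting the two versions of (\ref{Zeq}) gives
\be
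\big(1+B^2\,\overline{W_0''}\big)\,\delta Z=-w'(P+\delta P)\,,\qquad \delta P=B^2\delta Z\,,
\label{dZ}
\ee
where the bar denotes a mean value between $P$ and $P+\delta P$. Hence $\delta Z=O(\eta)$ and $\delta p_\perp=O(\eta B^2)$, uniformly in $r$. For small $\eta$, $p_\perp$ stays positive outside $I$.

On $I$, (\ref{dZ}) gives $\delta Z=-w'(P)/(1+B^2W_0'')+O(\eta^2)$. Substituting into $\rho$ and into $\rho'=-4B^2(1+Z^2)/r$, we find
\be
\delta\rho=-2w(P)+O(\eta^2)\,,\qquad \delta\rho'=-2w'(P)P'+O(\eta^2)\,.
\ee
It follows that
\be
(r\,\delta f)'=2r^2w(P(r))+O(\eta^2)\qquad\hbox{in } C^1(I)\,.
\label{response}
\ee
The integration constant can be chosen freely by adjusting $M$.

Let $\psi$ be any smooth function on $I$. Because $P'\ne0$, there is a smooth even $w_0$, vanishing near $P=0$, with $2r^2w_0(P(r))=(r\psi)'$ on $I$. For large $n$ we take
\be
w=\epsilon\,\big(w_0(P)+n^{-2}P^2\cos nP\big)+O(n^{-8})\,,\qquad \epsilon=n^{-4}\,,
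\label{wn}
\ee
where the last term is measured in $C^2[-2P_*,2P_*]$. We show in the appendix that this term can be chosen to make $W_0+w$ an admissible polynomial of degree at most $Cn$, with $C$ independent of $n$.

We now have $\eta=O(\epsilon)$, so all errors in (\ref{response}) are $O(\epsilon n^{-4})$. Integrating the oscillating term by parts twice and choosing $M$, we obtain on $I$
\be
f=f_0+\epsilon\,\big(\psi+n^{-3}r^2\beta\sin nP+e_n\big)\,,\qquad \beta=\frac{2P^2}{rP'}\neq0\,,
\label{fn}
\ee
where $d^ke_n/dr^k=O(n^{k-4})$ for $k=0,1,2$. Since $(r^2f_0')'\ge0$, it follows that on $I$
\be
2r^2p_\perp\ge\epsilon\,\big[(r^2\psi')'+O(1/n)\big]\,.
\label{pn}
\ee

\subsection{Global analysis}

We choose $\psi=r^2$ for $r\ge2r_0$. For large $n$ we then have $p_\perp>0$ for all $r\ge2r_0$, while $f$ and $f'$ are positive at $2r_0$. By (\ref{einstein}), $f$ increases from there to infinity, so this region lies outside every horizon. On $[2r_0,\sqrt5\,r_0]$, (\ref{fn}) gives
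\be
U'=\epsilon n^{-2}\big(\beta P'\cos nP+O(1/n)\big)\,,\qquad
U''=-\epsilon n^{-1}\big(\beta P'^2\sin nP+O(1/n)\big)\,.
\ee
There is thus a nondegenerate minimum of $U$ for each period of $\sin nP$, and their number is proportional to $n$. It remains to choose $\psi$ for $r<2r_0$.

\bigskip
\noindent{\bf Case 1: black holes with many horizons}
\bigskip

Take $\psi=0$ on $[r_0,\frac32r_0]$. On this interval
\be
f=\epsilon n^{-3}\big(r^2\beta\sin nP+O(1/n)\big)\,,\qquad f'=\epsilon n^{-2}\big(r^2\beta P'\cos nP+O(1/n)\big)\,.
\ee
The number of zeros of $f$ here is proportional to $n$, and all are simple.

\bigskip
\noindent{\bf Case 2: black holes obeying the strong energy condition}
\bigskip

If we continued $\psi$ inwards with $(r^2\psi')'=0$, we would get $\psi=12r_0^2-16r_0^3/r$, which equals $-4r_0^2$ at $r_0$. We instead continue $(r^2\psi')'$ as a smooth positive function, with an integral over $[r_0,2r_0]$ so small that $\psi(r_0)$ is still negative. Then $f(r_0)<0$, and there is an event horizon between $r_0$ and $2r_0$. By (\ref{pn}) we have $p_\perp>0$ on $I$, and hence for all $r>0$.

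\bigskip

Taking $n=\lfloor d/C\rfloor$, we arrive at the following result. {\it There is a constant $c>0$ such that, for all large $d$, the admissible polynomials of degree at most $d$ give (1) an asymptotically flat black hole with at least $cd$ horizons and at least $cd$ stable photon spheres, and (2) an asymptotically flat black hole with at least $cd$ stable photon spheres that obeys the strong energy condition everywhere. The dominant energy condition holds in both cases, and neither count can exceed $4d-2$.} The strong energy condition cannot be added to (1), because it makes $rf$ convex \cite{Hale}.

\section{Stable photon spheres and gradient instability}
\label{sec:nogo}

We return to a general $L(S,P)$, with no assumption of parity or duality invariance. Consider an asymptotically flat black hole (\ref{metric}) with event horizon $r_+$, which may be extremal. With $\Gamma=(q,p)^T$ we have $\rho=2\cH(u\Gamma)$, and (\ref{ids}) gives
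\be
\Pi''=\frac2{r^3}\frac{d^2\rho}{du^2}=\frac4{r^3}\,\Gamma^T\cH''\,\Gamma\,.
\ee
Suppose that $L_S>0$ and $v_{1,2}^2\ge0$ for all $r>r_+$. Then $\cM$ is positive definite, and $\cH''$ is positive semidefinite by (\ref{disp}). Thus $\Pi$ is convex.

The potential $U$ vanishes at $r_+$ and at infinity and is positive in between, so $\Pi$ has a first zero $\hat r>r_+$ or has zeros accumulating at $r_+$. Also $U'>0$, that is $\Pi<0$, at points arbitrarily close to $r_+$. Convexity then makes $\Pi$ negative on an interval next to $r_+$, which leaves only the first possibility. It also gives $\Pi'(\hat r)>0$ and $\Pi>0$ for $r>\hat r$.

We conclude that {\it in any theory (\ref{lag}), a static spherical asymptotically flat black hole with $L_S>0$ and $v_{1,2}^2\ge0$ throughout its exterior has exactly one photon sphere, and it is unstable.} Case 2 above shows that the energy conditions cannot replace this hypothesis.

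In the quasi-topological theories $L_S=1$. Every one of their black holes with a stable photon sphere therefore has $v_2^2<0$ somewhere outside the event horizon. We can check this on the example of \cite{LMLL}, which has $4\alpha_2p^2=443$, $q^2/p^2=1739/33$ and $r_+\approx1.55$. At $r=443^{1/4}\approx4.59$ we have $W''B^2=1$ and $E=D/2$, so that (\ref{qtv}) gives
\be
v_2^2=\frac12\Big(1-\frac{q^2}{4p^2}\Big)=-\frac{1607}{264}\,.
\ee
An angular instability of this type is known near the centre of regular black holes \cite{DFT,CL}. Here it occurs in the exterior.

A causal construction must therefore either add a field or trap light by refraction. We take these in turn.

\section{Exact black holes with a dynamical scalar}
\label{sec:scalar}

The term $W(P)$ can be written as $\theta P$ minus a potential for an auxiliary field $\theta$. We now drop the potential and make the field dynamical. We also allow it to couple to $F^2$:
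\be
{\cal L}=\sqrt{-g}\,\big(R-2(\partial\phi)^2-K(\phi)F^2+4\theta(\phi)P\big)\,,\qquad K>0\,.
\label{ems}
\ee
All characteristics are null cones of the metric. The stress tensor is that of a massless scalar plus $K$ times that of a Maxwell field, so the null, weak, dominant and strong energy conditions hold for every configuration.

\subsection{The solutions}

Consider the ansatz
\be
ds^2=-\frac{\Delta(x)}{r(x)^2}dt^2+\frac{r(x)^2}{\Delta(x)}dx^2+r(x)^2d\Omega_2^2\,,\qquad KE+\theta B=\frac q{r^2}\,,\qquad B=\frac p{r^2}\,.
\ee
It solves the Maxwell equations, and the electromagnetic energy density is $V/r^4$, with
\be
V(\phi)=Kp^2+\frac{(q-\theta p)^2}K\,.
\label{Vbh}
\ee
With primes now denoting $d/dx$, the Einstein equations are
\begin{align}
G^t_t-G^x_x&=\frac{2\Delta r''}{r^3}=-\frac{2\Delta\phi'^2}{r^2}\,,\qquad\quad
G^x_x+G^\vartheta_\vartheta=\frac{\Delta''-2}{2r^2}=0\,,\nonumber\\
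G^t_t+G^x_x&=\frac2{r^2}\Big[\Big(\frac{\Delta r'}r\Big)'-1\Big]=-\frac{2V}{r^4}\,.
\end{align}
The scalar equation follows from the Bianchi identity when $\phi'\ne0$. We use the familiar method of choosing the metric and reading off the couplings (see, e.g., \cite{YQG}). For positive $a_i,b_i$ and $\mu\ge0$, we take
\be
\Delta=x(x-\mu)\,,\qquad r=x+a_0+\sum_{i=1}^N\frac{a_i\,x}{x+b_i}\,.
\label{rational}
\ee
The equations are then solved by
\be
\phi=\int_x^\infty\sqrt{-r''/r}\;dx\,,\qquad V=(r-xr')(r-xr'+\mu r')-\Delta\,rr''\,.
\label{phiV}
\ee
For $x\ge0$ we have $r'>0$ and
\be
r''=-\sum_{i=1}^N\frac{2a_ib_i}{(x+b_i)^3}<0\,,\qquad r-xr'=a_0+\sum_{i=1}^N\frac{a_ix^2}{(x+b_i)^2}\ge a_0\,.
\ee
Thus $\phi$ is real and $V\ge a_0^2$ for $x\ge\mu$. The function $\phi$ is analytic with nonzero derivative, in $x$ at and outside the horizon, and in $1/x$ at infinity, where $V$ is finite. It follows that $V$ is a positive analytic function of $\phi$ on the closed range of the scalar. We extend it smoothly beyond this range.

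There are two simple ways to realize (\ref{Vbh}):
\begin{align}
\hbox{quasi-topological:}&\qquad K=1\,,\qquad \theta=\frac{q-\sqrt{V-p^2}}p\,,\qquad 0<p^2<\inf V\,;\nonumber\\
\hbox{dilatonic:}&\qquad K=V/p^2\,,\qquad \theta=q=0\,.
\label{two}
\end{align}
In the first, every Einstein-Maxwell solution with $F\wedge F=0$ survives, with constant $\phi$. The second belongs to the class of theories used in \cite{Guo}. In both, (\ref{rational}) is an asymptotically flat black hole with a regular horizon at $x=\mu$. Its mass and temperature are
\be
M=\frac\mu2+\sum_{i=0}^Na_i\,,\qquad T=\frac\mu{4\pi r(\mu)^2}\,.
\ee

\subsection{Counting the photon spheres}

The photon spheres are the critical points of $U=\Delta/r^4$, that is, the zeros of $\Delta'r-4\Delta r'$. Multiplying by $\prod_i(x+b_i)^2$ gives a polynomial of degree $2N+2$. It is nonpositive at $x=0$ and nonnegative at $x=\mu$, so one root lies in $[0,\mu]$. There are therefore at most $2N+1$ photon spheres, counted with multiplicity.

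To attain this bound, take any $\lambda\ge10$ and, in an arbitrary unit of length,
\be
b_i=\lambda^{-4i}\,,\qquad a_i=2\lambda^{-2i}\quad(i\ge1)\,,\qquad a_0=\lambda^{-2N-2}\,,\qquad 0\le\mu\le\tfrac12\lambda^{-4N-2}\,.
\label{params}
\ee
Then $U=(1-\mu/x)\,G^{-4}$, with
\be
G=\frac r{\sqrt x}=\sqrt x+\frac{a_0}{\sqrt x}+\sum_{i=1}^N\frac2{\sqrt{x/b_i}+\sqrt{b_i/x}}\,.
\ee
Clearly $G(b_i)>1$. The points $x_k=\lambda^{-4k-2}$, $k=0,\dots,N$, interlace the $b_i$. At these points each of the first two terms is at most $1/\lambda$, and the $i$'th summand is less than $2\lambda^{-|2i-2k-1|}$. Hence
\be
G(x_k)<\frac2\lambda+\frac{4\lambda}{\lambda^2-1}<\frac7\lambda\,,\qquad\hbox{so}\qquad U(b_i)<1\,,\qquad U(x_k)>\frac12\Big(\frac\lambda7\Big)^4>2\,.
\label{wells}
\ee
Since $U$ vanishes at the horizon and at infinity, it has at least $N+1$ maxima and $N$ minima. These exhaust the roots, which are therefore simple.

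Thus {\it for every $N\ge1$, the black hole (\ref{rational}) with parameters (\ref{params}) has exactly $2N+1$ photon spheres, of which $N$ are stable.} The wells can be made arbitrarily deep. A ray emitted from a stable sphere at an angle $\alpha$ to the radial direction turns back where $U=U_{\min}/\sin^2\alpha$. By (\ref{wells}) it stays in its well if $\sin^2\alpha>2(7/\lambda)^4$. The trapped fraction of isotropically emitted light tends to one as $\lambda\to\infty$.

\subsection{One theory for all $N$}

So far the couplings depend on the parameters of the metric. For extremal black holes, $N$ can instead be controlled by an integration constant. Setting $\mu=0$, $\tau=1/x$ and $\chi=r/x$, we have
\be
ds^2=-\frac{dt^2}{\chi^2}+\chi^2(dx^2+x^2d\Omega_2^2)\,,\qquad \phi_\tau^2=-\frac{\chi_{\tau\tau}}\chi\,,\qquad V=\chi_\tau^2-\chi\chi_{\tau\tau}\,.
\label{ext}
\ee
We define $V(\phi)$ once and for all from
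\be
\chi_*(\tau)=\tau+\sum_{i=1}^\infty\frac{2\lambda^{2i}\tau}{1+\lambda^{4i}\tau}\,,\qquad \phi_*(\tau)=\int_\tau^\infty\sqrt{-\chi_{*\tau\tau}/\chi_*}\;d\tau\,.
\ee
Here $V\ge1$. The function $\chi_*-\tau$ is analytic in $1/\tau$ at $\tau=\infty$, so the horizon is regular as before. For $\tau\le1$, $\chi_*$ is bounded above by a multiple of $\tau^{1/2}$, and $-\chi_{*\tau\tau}$ below by a positive multiple of $\tau^{-3/2}$. Hence $\phi_*$ covers the whole positive half-line.

For every $\tau_0>0$, with $b=\chi_*(\tau_0)$ and $z=\tau_0+b\tau$, the functions $\chi=\chi_*(z)/b$ and $\phi=\phi_*(z)$ solve (\ref{ext}) with the same $V$. They are asymptotically flat, with $\phi_\infty=\phi_*(\tau_0)$, and
\be
U=b^2\Big(1-\frac{\tau_0}z\Big)^2\Big(\frac{\chi_*(z)}{\sqrt z}\Big)^{-4}\,.
\ee
As in (\ref{wells}), $\chi_*/\sqrt z$ exceeds $1$ at $z=\lambda^{-4i}$ and is below $7/\lambda$ at $z=\lambda^{-4k-2}$. There are thus at least $N$ stable photon spheres once $\tau_0\le\frac14\lambda^{-4N-2}$. {\it In a single theory, of either type in (\ref{two}), their number grows without bound with the asymptotic value of the scalar.}

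\subsection{A Bogomolny bound}

Consider any of the above extremal solutions in the dilatonic realization, and regard $\cW=\chi_\tau/p$ as a function of $\phi$. This is a fake superpotential in the sense of \cite{CD}. By (\ref{ext}),
\be
K=\cW^2+\cW_\phi^2\,,\qquad M=p\,\cW(\phi_\infty)\,.
\ee
Outside the range of the solution we extend $\cW$ as a smooth positive function and define $K$ by the same formula.

We use the charged positive mass theorem \cite{GHHP,BC} in the following form. Let a complete, orientable, asymptotically flat three-manifold have a boundary that is empty, or compact and minimal. If a vector field $\vec C=O(r^{-2})$ satisfies ${}^{(3)}\!R\ge2\vec C^2+4|\nabla\cdot\vec C|$, then $4\pi M\ge|\oint_\infty\vec C\cdot d\vec S\,|$.

Now take any maximal initial data for (\ref{ems}) on such a manifold, and set $\vec C=\cW(\phi)\vec B$. Then $\nabla\cdot\vec C=\cW_\phi\,\vec B\cdot\nabla\phi$, and the Hamiltonian constraint gives
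\be
{}^{(3)}\!R\ge2\rho\ge2|\nabla\phi|^2+2(\cW^2+\cW_\phi^2)\vec B^2\ge2\vec C^2+4|\nabla\cdot\vec C|\,.
\ee
Thus {\it all such data with magnetic charge $p$ and asymptotic scalar $\phi_\infty$ obey $M\ge p\,\cW(\phi_\infty)$, and the extremal black holes with $N$ stable photon spheres attain this bound.} No symmetry of the data is assumed.

\section{Stable optical photon spheres and electromagnetic duality}
\label{sec:dual}

\subsection{A causal theory}

We now return to (\ref{lag}). We use the auxiliary-field form of duality-invariant electrodynamics due to Russo and Townsend \cite{RTaux},
\be
L=\max_{\varphi\ge0}\Big(S\cosh\varphi+\sqrt{S^2+P^2}\,\sinh\varphi-\cV(\varphi)\Big)\,,\qquad \cV(\varphi)=\int_0^\varphi y\,.
\label{sd}
\ee
In units of the scale of nonlinearity, our choice is
\be
y=e^{-\frac1{12}\cos12\varphi}\sinh3\varphi\,,\qquad \gamma\equiv\frac{y_\varphi}y=3\coth3\varphi+\sin12\varphi>2\,.
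\label{y}
\ee
For parallel fields, the bracket in (\ref{sd}) is $\frac12(e^\varphi E^2-e^{-\varphi}B^2)-\cV$. It is stationary when $e^{-\varphi}y=\frac12(E^2+e^{-2\varphi}B^2)$. The left side increases from zero to infinity with positive derivative, so there is a unique maximum for every $(S,P)$, and it is nondegenerate. Since $\cV$ is even, only even powers of the square root occur near the origin. Thus $L$ is analytic on the whole $(S,P)$ plane, with $L=S+O(F^4)$. It is convex, being a maximum of convex functions, and $L_S\ge e^{-\varphi}>0$.

We have $D=e^\varphi E$, and therefore
\be
\sigma\equiv\tfrac12(D^2+B^2)=e^\varphi y\,,\qquad \cH=h(\sigma)=y+\cV\,,\qquad h'(\sigma)=e^{-\varphi}\,.
\ee
The matrix $\cM$ is symmetric with unit determinant, and $\cM X=h'X$. Its eigenvalues along and orthogonal to $X$ are $h'$ and $1/h'$, while those of $\cH''$ are $h'+2\sigma h''$ and $h'$. It follows from (\ref{disp}) that
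\be
v_1^2=1+\frac{2\sigma h''}{h'}=\frac{\gamma-1}{\gamma+1}\,,\qquad v_2^2=h'^2=e^{-2\varphi}\,.
\ee
Both lie in $(0,1]$, and in particular $\cH$ is convex. Equivalently, $0<h'\le1$, $h''\le0$ and $h'+2\sigma h''>0$. These are the necessary and sufficient conditions for a duality-invariant theory to be causal on all backgrounds \cite{RTcausal,RTbh}. Causality implies the dominant and strong energy conditions \cite{RTenergy}. On the black holes this is seen directly from $\rho=2(y+\cV)$ and $p_\perp=2(y-\cV)>0$.

\subsection{Trapping of both polarizations}

Let $Q^2=q^2+p^2$. On the solution (\ref{metric}) we have $\sigma=Q^2/(2r^4)$, so $\varphi$ is a radial coordinate, with
\be
\frac{d\log r}{d\varphi}=-\frac{1+\gamma}4<-\frac34\,.
\ee
Fix any $\varphi_+>5$, and choose $M$ so that $f$ vanishes at $r_+=r(\varphi_+)$. Since $h\le\sigma$, we have $r^2\rho\le Q\sqrt{2\sigma(\varphi_+)}$ for $r\ge r_+$. For small $Q$, (\ref{einstein}) then shows that $r_+$ is a non-extremal event horizon, and that uniformly outside it
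\be
f=1-\frac{r_+}r+O(Q)\,,\qquad rf'=\frac{r_+}r+O(Q)\,.
\ee
The two optical potentials satisfy
\be
\frac{d\log U_1}{d\varphi}=\frac{2\gamma_\varphi}{\gamma^2-1}+\frac{1+\gamma}2\Big(1-\frac{rf'}{2f}\Big)\,,\qquad
\frac{d\log U_2}{d\varphi}=-2+\frac{1+\gamma}2\Big(1-\frac{rf'}{2f}\Big)\,.
\ee
Consider the range $1\le\varphi\le\varphi_+-4$. There $r_+/r<e^{-3}$, so for small $Q$
\be
\Big|\frac{rf'}{2f}\Big|<0.03\,,\qquad 0<\gamma-3-\sin12\varphi<0.02\,,\qquad -0.1<\gamma_\varphi-12\cos12\varphi<0\,.
\ee
The derivative of $\log U_1$ is positive where $\cos12\varphi=1$, and is less than $-2.9+2.1$ where $\cos12\varphi=-1$. The derivative of $\log U_2$ exceeds $0.4$ where $\sin12\varphi=1$, and is less than $-0.4$ where $\sin12\varphi=-1$. Each potential therefore has a local minimum for each period $\pi/6$, and the minima are strict by analyticity. Each has at least $6(\varphi_+-5)/\pi-2$ of them.

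All these inequalities are strict, and $\varphi_+$ is arbitrary. Thus {\it for every $N$, the fixed causal theory (\ref{sd}), (\ref{y}) has an open set of masses and charges whose black holes have at least $N$ stable optical photon spheres for each polarization.} By section \ref{sec:nogo}, the null geodesics of the same black holes have only one photon sphere.

\subsection{A Penrose inequality}

We finally show that these black holes minimize the mass at fixed area and charges. The argument extends Jang's for the Maxwell field \cite{Jang,DK}, with convexity in place of the Cauchy-Schwarz inequality.

Take arbitrary fields at a point and a unit vector $n$. Let $a=L_S$, $b=L_P$ and $\Lambda=aS+bP-L$ at these fields. Then (\ref{stress}) reads $\rho=\sum_iX_i^T\cM X_i+2\Lambda$. Convexity gives $L(S',P')\ge aS'+bP'-\Lambda$ for all $(S',P')$. Therefore
\be
\cH(D_n,B_n)\le\max_e\Big(eD_n-\tfrac a2(e^2-B_n^2)-b\,eB_n\Big)+\Lambda=\tfrac12X_n^T\cM X_n+\Lambda\le\tfrac12\rho\,.
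\ee
On any surface $\Sigma_r$ of area $4\pi r^2$ that encloses the horizon, the mean of $(D_n,B_n)$ is $(q,p)/r^2$ by the Gauss laws. Since $\cH$ is convex, Jensen's inequality yields
\be
\int_{\Sigma_r}\rho\ge8\pi r^2\,\cH\Big(\frac q{r^2},\frac p{r^2}\Big)\,.
\label{jensen}
\ee

Now consider asymptotically flat maximal initial data whose boundary is a connected outermost minimal surface of area $4\pi r_+^2$. The constraint gives ${}^{(3)}\!R\ge2\rho\ge0$. Under these hypotheses the weak inverse mean curvature flow of Huisken and Ilmanen \cite{HI} supplies enclosing surfaces $\Sigma_r$ for all $r\ge r_+$, and their monotonicity formula for the Hawking mass gives
\be
M\ge\frac{r_+}2+\frac1{16\pi}\int_{r_+}^\infty dr\int_{\Sigma_r}{}^{(3)}\!R\,.
\ee
Combining this with (\ref{jensen}), we obtain
\be
M\ge\frac{r_+}2+\int_{r_+}^\infty r^2\,\cH\Big(\frac q{r^2},\frac p{r^2}\Big)\,dr\,.
\ee
By (\ref{fsol}), the right side is the mass of the static solution with horizon radius $r_+$. Thus {\it the black holes of the previous subsection have the least mass among all such data with the same horizon area and charges.}

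\section{Conclusions}
\label{sec:concl}

The four horizons and the single stable photon sphere of \cite{LMLL} are features of the lowest-order quasi-topological term. At degree $d$ both numbers can grow linearly in $d$, and no faster, with the dominant energy condition intact. The strong energy condition limits the number of horizons, but it places no limit on the number of photon spheres.

In nonlinear electrodynamics that limit comes from the propagation of light itself. If the exterior is free of ghosts and gradient instabilities, the photon sphere is unique. The conjecture of \cite{CGP} thus holds in these theories once the energy conditions are replaced by this requirement. Studies of shadows or echoes that use the quasi-topological black holes with several photon spheres should take the instability into account.

Causality does not forbid stable trapping in general. We obtained any number of stable photon spheres with a dynamical scalar, and any number of stable optical photon spheres in a duality-invariant electrodynamics. The extremal dilatonic black holes and the duality-invariant ones saturate mass bounds that hold without symmetry.

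Several questions remain. We have not determined the best constant $c$ in section \ref{sec:many}, and our couplings were designed for the purpose rather than derived from a microscopic theory. We have no mass bound for the non-extremal scalar solutions or for the first realization in (\ref{two}). The bounds that we proved concern maximal initial data and do not establish dynamical stability. Stable trapping makes linear waves decay very slowly \cite{Keir}, and extremal horizons have an instability of their own \cite{Aretakis}. The black holes of section \ref{sec:dual} are non-extremal and already minimize the mass, so they offer a clean setting in which to ask whether slow decay alone can lead to a nonlinear instability.

\appendix

\section{Polynomial approximation}

Here we justify the statement following (\ref{wn}). We use two standard facts \cite{Rivlin}. By Jackson's theorem, a smooth function on a compact interval has polynomial approximations of degree $n$ with uniform error $O(n^{-k})$, for every $k$. By Chebyshev's extremal inequality, a polynomial of degree at most $m$ that is bounded by $1$ in modulus on $[-1,1]$ is bounded by $|2x|^m$ for $|x|\ge1$.

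On $J=[-8P_*,8P_*]$, consider the even function
\be
F_n=W_0''+\epsilon\,w_0''+\epsilon\,n^{-2}(P^2\cos nP)''\,.
\ee
For large $n$ it lies between two positive constants independent of $n$. We approximate $W_0''$ and $w_0''$ by Jackson's theorem. We replace $\cos nP$ and $\sin nP$ by their Taylor polynomials of degree less than $\ell$. On $J$ the error is at most $(8enP_*/\ell)^\ell$, which is exponentially small in $n$ when $\ell$ is a large fixed multiple of $n$.

Taking the even part, we obtain an even polynomial ${\cal Q}_n$ with ${\cal Q}_n-F_n=O(n^{-8})$ on $J$. Its degree is at most an even integer $m$ with $n\le m\le Cn-2$. On $J$ we have $0<{\cal Q}_n<C_0$ for a fixed $C_0$, and hence $|{\cal Q}_n|<C_0\,(P/4P_*)^m$ outside $J$. We define $W$ by
\be
W''={\cal Q}_n+C_0\Big(\frac P{4P_*}\Big)^m\,,\qquad W(0)=W'(0)=0\,.
\ee
This is an even polynomial of degree at most $Cn$, and $W''>0$ on the whole real line. For $|P|\le2P_*$ the added term is at most $2^{-n}C_0$. Integrating twice, we see that $w=W-W_0$ has the form (\ref{wn}).

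\begin{thebibliography}{99}

\bibitem{CGP} M.~Cveti\v c, G.W.~Gibbons and C.N.~Pope, ``Photon spheres and sonic horizons in black holes from supergravity and other theories,'' Phys.\ Rev.\ D {\bf 94}, 106005 (2016), arXiv:1608.02202.

\bibitem{LMLL} H.S.~Liu, Z.F.~Mai, Y.Z.~Li and H.~L\"u, ``Quasi-topological electromagnetism: dark energy, dyonic black holes, stable photon spheres and hidden electromagnetic duality,'' arXiv:1907.10876.

\bibitem{Guo} G.~Guo, Y.~Lu, P.~Wang, H.~Wu and H.~Yang, ``Black holes with multiple photon spheres,'' arXiv:2212.12901.

\bibitem{And} H.~Andr\'easson, ``Existence of steady states of the massless Einstein-Vlasov system surrounding a Schwarzschild black hole,'' arXiv:2102.08170.

\bibitem{Riojas} M.~Riojas, ``As cold as a black hole: extended photon spheres,'' arXiv:2606.30798.

\bibitem{Croney} L.~Croney, R.~Gregory, A.~Gupta and C.J.~Ram\'irez-Valdez, ``Properties of black holes in non-linear electrodynamics,'' arXiv:2604.14011.

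\bibitem{Guzman} A.~Guzm\'an, ``The hidden electrodynamics of black holes: thermodynamic reconstruction and causal rigidity,'' arXiv:2612.25614.

\bibitem{Gao1} C.~Gao, Y.~Lu, S.~Yu and Y.G.~Shen, ``Black hole and cosmos with multiple horizons and multiple singularities in vector-tensor theories,'' Phys.\ Rev.\ D {\bf 97}, 104013 (2018), arXiv:1711.00996.

\bibitem{Gao2} C.~Gao, ``Black holes with many horizons in the theories of nonlinear electrodynamics,'' Phys.\ Rev.\ D {\bf 104}, 064038 (2021).

\bibitem{Hale} T.~Hale, R.A.~Hennigar and D.~Kubiz\v n\'ak, ``Excising Cauchy horizons with nonlinear electrodynamics,'' arXiv:2506.20802.

\bibitem{RTbh} J.G.~Russo and P.K.~Townsend, ``Black holes and causal nonlinear electrodynamics,'' arXiv:2601.07789.

\bibitem{Boillat} G.~Boillat, ``Nonlinear electrodynamics: Lagrangians and equations of motion,'' J.\ Math.\ Phys.\ {\bf 11}, 941 (1970).

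\bibitem{DFT} A.~De Felice and S.~Tsujikawa, ``Instability of nonsingular black holes in nonlinear electrodynamics,'' arXiv:2410.00314.

\bibitem{CL} L.~Capuano and A.~Longo, ``The price of regularity: core gradient instability in nonsingular dyonic black holes,'' arXiv:2610.08909.

\bibitem{YQG} S.~Yu, J.~Qiu and C.~Gao, ``Constructing black holes in Einstein-Maxwell-scalar theory,'' arXiv:2005.14476.

\bibitem{CD} A.~Ceresole and G.~Dall'Agata, ``Flow equations for non-BPS extremal black holes,'' JHEP {\bf 0703}, 110 (2007), hep-th/0702088.

\bibitem{GHHP} G.W.~Gibbons, S.W.~Hawking, G.T.~Horowitz and M.J.~Perry, ``Positive mass theorems for black holes,'' Commun.\ Math.\ Phys.\ {\bf 88}, 295 (1983).

\bibitem{BC} R.~Bartnik and P.T.~Chru\'sciel, ``Boundary value problems for Dirac-type equations, with applications,'' math/0307278.

\bibitem{RTaux} J.G.~Russo and P.K.~Townsend, ``Simplified self-dual electrodynamics,'' arXiv:2505.08869.

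\bibitem{RTcausal} J.G.~Russo and P.K.~Townsend, ``On causal self-dual electrodynamics,'' arXiv:2401.06707.

\bibitem{RTenergy} J.G.~Russo and P.K.~Townsend, ``Causality and energy conditions in nonlinear electrodynamics,'' arXiv:2404.09994.

\bibitem{Jang} P.S.~Jang, ``Note on cosmic censorship,'' Phys.\ Rev.\ D {\bf 20}, 834 (1979).

\bibitem{DK} M.M.~Disconzi and M.A.~Khuri, ``On the Penrose inequality for charged black holes,'' Class.\ Quant.\ Grav.\ {\bf 29}, 245019 (2012), arXiv:1207.5484.

\bibitem{HI} G.~Huisken and T.~Ilmanen, ``The inverse mean curvature flow and the Riemannian Penrose inequality,'' J.\ Diff.\ Geom.\ {\bf 59}, 353 (2001).

\bibitem{Keir} J.~Keir, ``Slowly decaying waves on spherically symmetric spacetimes and ultracompact neutron stars,'' Class.\ Quant.\ Grav.\ {\bf 33}, 135009 (2016).

\bibitem{Aretakis} S.~Aretakis, ``Horizon instability of extremal black holes,'' Adv.\ Theor.\ Math.\ Phys.\ {\bf 19}, 507 (2015).

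\bibitem{Rivlin} T.J.~Rivlin, {\it An Introduction to the Approximation of Functions}, Dover (1981).

\end{thebibliography}

\end{document}
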